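\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\ov{\overline}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Exact Absence Of Dimension Five Proton Decay\\[2mm]
In SUSY $SU(5)$ With Anomalous ${\cal U}(1)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
We construct a four dimensional supersymmetric $SU(5)$ model in which both
dimension five nucleon decay operators vanish identically in the
supersymmetric limit. An anomalous ${\cal U}(1)$, together with
$SU(2)\times SU(2)$ flavor symmetry and discrete factors, decouples the color
triplet partner of the up-type higgs from the light quarks and leptons. It also
forbids the cutoff suppressed operators and the $\mu$ term. The result holds
for the most general superpotential and to all orders in perturbation theory,
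with no tuning of couplings and no condition on the triplet or sparticle
masses. The light spectrum is that of the MSSM, the top Yukawa coupling is
renormalizable, and the fermion masses and mixings are accommodated. Nucleon
decay is dominated by gauge boson exchange, and we estimate
$\tau(p\to e^+\pi^0)\sim 10^{36}$~yr.
\end{abstract}
\end{titlepage}

\section{Introduction}

A realistic supersymmetric (SUSY) $SU(5)$ theory must split the higgs doublets
from their color triplet partners, keep flavor changing neutral currents (FCNC)
small, and control the $d=5$ operators
\beq
qqql~,\qquad u^cu^cd^ce^c~.
\label{ops}
\eeq
These arise from triplet exchange and also directly at the cutoff. In minimal
$SU(5)$ with TeV scale sparticles, triplet exchange gives a proton lifetime
$\tau_0\sim10^{29\pm2}$~yr.

Shafi and Tavartkiladze \cite{ST} addressed the last two problems with one
anomalous ${\cal U}(1)$, which serves as a flavor symmetry and mediates SUSY
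breaking \cite{ano}. The first two sfermion families become heavy, and the
lifetime rises to about $10^3\tau_0$. Most of this range now lies below the bound
$\tau(p\to K^+\bar\nu)>5.9\cdot10^{33}$~yr \cite{SK}. Moreover, the second
operator in (\ref{ops}) is dressed by third family sfermions, which remain
light \cite{GN,MP}.

Natural ways of removing triplet exchange are known in $SO(10)$, where they use
an adjoint VEV with vanishing entries \cite{BB,dvali}, and in theories with a
product unified group or extra dimensions \cite{product}. Four dimensional
$SU(5)$ has been more resistant. Babu and Barr found that the analogue of their
$SO(10)$ mechanism requires fine tunings there \cite{BB}, and an unbroken
$R$ symmetry is incompatible with the MSSM spectrum \cite{FRV}. The amplitudes
can be reduced, or cancelled exactly, by adjusting independent couplings against
each other \cite{tuned}, and this is also the approach of recent
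analyses \cite{recent}.

Two earlier ideas come closest to what we need. Berezhiani, Tavartkiladze and
Vysotsky \cite{BTV} noted that a flavor antisymmetric up-type coupling contains
no $qqT$ vertex, $T$ being the triplet. They assumed this form for the light
families, which leaves $q_3q_3T$ and $u^ce^cT$. Tavartkiladze \cite{Tav},
extending \cite{ST6}, removed $u^ce^cT$ by mixing the quark doublets through a
chain $10$--$15$--$10'$. In that model $qqT$ is reduced by a factor of $3$ to
$10$, gauge coupling unification limits further reduction, and the
doublet-triplet splitting is tuned. We use both ideas.

In this paper we show that the operators (\ref{ops}) can be removed completely.
The new step is to place the antisymmetry in an $SU(2)$ index which is carried
by the whole chain, and to let the light $q$ and $u^c$ point in different
$SU(2)$ directions. Then $qqT$ vanishes for all families, while the up quark mass
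matrix has rank three and a top coupling of order one. We give an explicit
model in which this structure, the absence of the cutoff operators, and the
masslessness of the higgs doublets survive every correction to the
superpotential that the symmetries allow. To our knowledge it is the first
four dimensional $SU(5)$ model with these properties. The zeros follow from
holomorphy and not from an unbroken symmetry, so there is no conflict with
\cite{FRV}.

Section 2 shows why abelian symmetries are insufficient and gives conditions
under which (\ref{ops}) vanish. Section 3 presents the model, its fermion masses,
and its consequences for nucleon decay. We conclude in Section 4. The vanishing
statements are exact. Relations written with `$\sim$' are estimates with
coefficients of order one.

\section{Anomalous ${\cal U}(1)$, flavor $SU(2)$ and $d=5$ operators}

The anomalous ${\cal U}(1)$ has a Fayet-Iliopoulos term $\xi>0$, which we treat as
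a constant. Its $D$-term,
\beq
D=\xi+\sum_a Q_a|\varphi_a|^2~,
\label{dterm}
\eeq
is cancelled by fields of negative charge. If no positively charged field has a
VEV, an operator in the superpotential $W$ can be dressed by only finitely many
charged VEVs, and some operators cannot appear at all. Such holomorphic zeros
\cite{LNS} are our main tool.

We impose matter parity. The odd superfields are a set of $10$- and $15$-plets,
collectively called $F$, some conjugates $\ov F$, three $\bar5$-plets and heavy
singlets. The $15$ contains a state with the quantum numbers of $q$, a color
sextet and a weak triplet, but no $u^c$ or $e^c$. The {\em class} of an $SU(5)$
representation is its number of upper minus lower indices modulo five. The even
superfields have class $0$ (a neutral adjoint $\Sigma$ and singlets) or
class $\pm1$ ($5$, $50$ and their conjugates). Only those of class $0$ have
large VEVs.

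Let us first list the possible sources of (\ref{ops}) when SUSY is unbroken.
Massive vector multiplets and loops do not correct the superpotential, even in
a nonrenormalizable theory \cite{wein}. It is therefore enough to eliminate the
heavy chiral fields from $W$ at tree level. Choose the light fields to span the
kernel of the mass matrix in $W$, so that there are no light-heavy bilinears. A
quartic term in the light fields is then either a contact term, or a product of
two light-light-heavy vertices joined by an inverse mass matrix.

Each operator in (\ref{ops}) has three fields from the $F$'s and one from a
$\bar5$. A contact term must thus come from $FFF\bar5$. In an exchange term,
one vertex contains two $F$'s, and its heavy field is even and of class $1$.
For a $5$-plet $H=(T,h_u)$ the relevant vertices are
\beq
qqT~,\qquad u^ce^cT~.
\label{vert}
\eeq
If the contact terms and these class $1$ vertices vanish, so do the operators
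(\ref{ops}), whatever the couplings of $\bar T$ may be.

Abelian symmetries cannot remove the first vertex in (\ref{vert}). The following
statement covers the frameworks of \cite{ST} and \cite{Tav}.

{\em Suppose that all symmetries other than $SU(5)$ are abelian and leave
$\Sigma$ invariant, that the allowed couplings are generic, and that all
vector-like matter is heavy. If $H$ has a nonzero coupling $qu^ch_u$ to the light
fields, then it has a nonzero coupling $qqT$ to them.}

To prove this, let $\ell_F$ be the light part of the $q$ fragment of $F$. It is a
linear form in the three light doublets. We claim that $\ell_F\neq0$ whenever the
ten-plet $F$ contains a light $u^c$.

The zeros of the mass matrices are fixed by the abelian charges, and each
allowed entry is a free parameter. We may therefore specialize the $q$ mass
matrix so that the $10$--$15$ mixings vanish, the $10$ block equals the $u^c$ mass
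matrix, and the $15$ block equals the sextet mass matrix. At this point the rows
of the $q$ matrix, together with the row that selects $F$, are linearly
independent. Hence some minor is a nonzero polynomial in the couplings, and the
rows are independent generically. This is the claim.

Now a coupling $qu^ch_u$ requires an allowed operator $FF'H$ (with a factor
$\Sigma$ if $F'$ is a $15$) in which $F$ contains a light $u^c$ and
$\ell_{F'}\ne0$. The same operator contributes $\ell_F\ell_{F'}T$. The gauge
contraction $\varepsilon_{\alpha\beta\gamma}\varepsilon_{rs}
q^{\alpha r}q'^{\beta s}T^\gamma$ is symmetric under $q\leftrightarrow q'$, and
the symmetric product of two nonzero linear forms is nonzero. Since this operator
has its own generic coefficient, other operators cannot cancel it. This
completes the proof.

The symmetry of the contraction also shows the way out. Divide the $F$'s into
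sectors, labelled by $s$. Let every $F$ in sector $s$ be a doublet of a flavor
group $SU(2)_s$, and single out one ten-plet $10_s=(q_s,u^c_s,e^c_s)$ in each
sector. For flavor doublets write $x\wedge y=\varepsilon_{ab}x^ay^b$. We require:
\begin{itemize}
\item[(a)] The light $u^c$ and $e^c$ reside only in the $10_s$. The light part of
the $q$ fragment of any $F$ in sector $s$ obeys $q_F^a=\kappa_Fq_s^a$, where
$\kappa_F$ is a number.
\item[(b)] The only class $1$ field coupled to two $F$'s is $H$. These couplings
have the form $(F\wedge F')H$ with $F,F'$ in the same sector, and
$10_s10_sH$ is absent.
\item[(c)] There are no operators $FFF\bar5$.
\end{itemize}
Arbitrary insertions of $\Sigma$ are understood in (b) and (c).

{\em Conditions (a)--(c) imply that both operators (\ref{ops}) vanish.}
Indeed, by (a) the vertex $u^ce^cT$ can only come from $10_s10_{s'}H$, which (b)
excludes. Every contribution to $qqT$ has the form
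\beq
(q_F\wedge q_{F'})\,T=\kappa_F\kappa_{F'}\,\varepsilon_{ab}\,q_s^aq_s^b\,T=0~.
\label{zero}
\eeq
Insertions of $\langle\Sigma\rangle$ only multiply (\ref{zero}) by numbers,
because the $SU(3)_c\times SU(2)_L$ contraction is unique. Finally, (c) removes the
contact terms.

The doublet couplings $(q_s\wedge u^c_s)h_u$ survive. It remains to enforce
(a)--(c) by symmetries and to obtain realistic masses.

\section{An $SU(5)$ model}

Besides matter parity, we take the symmetry to be
\beq
SU(5)\times SU(2)_A\times SU(2)_B\times{\cal U}(1)\times Z_{21}~,
\eeq
with the continuous factors gauged. The superfields and their
${\cal U}(1)\times Z_{21}$ charges $(Q,z)$ are given in Table 1.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c|c|}
\hline
odd fields & $(Q,z)$ & even fields & $(Q,z)$\\
\hline
$10_A$ & $(0,0)$ & $\Sigma(24)$ & $(0,0)$\\
$15_A,\ 10'_A$ & $(0,1)$ & $H(5),\ \bar H(\bar5)$ & $(0,-1),\ (0,4)$\\
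$\ov{15}_A$ & $(1,0)$ & $\Psi(50),\ \bar\Psi(\ov{50})$ & $(0,-4),\ (1,4)$\\
$\ov{10}{}'_A$ & $(0,-1)$ & $X$ & $(-1,0)$\\
$10_B$ & $(2,0)$ & $S$ & $(-1,-1)$\\
$15_B$ & $(2,1)$ & $P$ & $(-1,-3)$\\
$\ov{15}_B$ & $(-1,0)$ & $\phi_1,\ \phi_2$ & $(-1,0)$\\
$\ov{10}$ & $(2,0)$ & $\chi_1,\ \chi_2$ & $(-3,0)$\\
$\bar5_{1,2,3}$ & $(2,-4)$ & $\rho_1,\ \rho_2$ & $(2,0),\ (6,0)$\\
$N_{1,2,3}$ & $(2,5)$ & $\rho_3,\ \rho_4$ & $(7,0),\ (3,3)$\\
\hline
\end{tabular}
\caption{Fields labelled $A$, and $\phi_{1,2}$, are doublets of $SU(2)_A$. Fields
labelled $B$, and $\chi_{1,2}$, are doublets of $SU(2)_B$. The fields
$N,X,S,P,\phi,\chi,\rho$ are $SU(5)$ singlets.}
\end{table}

The net chiral content is three copies of $10+\bar5$. The two $SU(2)$'s have $62$
and $42$ doublets, so they have no global anomaly. We assume that the anomalies
involving ${\cal U}(1)$ and the discrete factors are cancelled by Green-Schwarz
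axions with nonuniversal couplings, as in \cite{IRU}. All allowed operators are
included, suppressed by a cutoff $\Lambda$. We often set $\Lambda=1$.

The vacuum is fixed by the positively charged fields $\rho_k$, following
\cite{maekawa}. With $\Delta_A=\phi_1\wedge\phi_2$ and
$\Delta_B=\chi_1\wedge\chi_2$, the general superpotential of the even class $0$
fields is
\begin{align}
W={}&W_0(\Sigma)+\rho_1(\Delta_A-X^2)+\rho_2(\Delta_B-X^6)\nonumber\\
&+\rho_3(P^7-X^7)+\rho_4(S^3-PX^2)+{\cal O}(\rho^2)~.
\label{wvac}
\end{align}
Each monomial has a coefficient depending on $\Sigma$, which is not shown. Other
terms with $\Delta_{A,B}$ in place of powers of $X$ have been absorbed by
redefining the $\rho_k$.

At $\rho_k=0$ the $F$-terms of all negatively charged fields vanish, and $W_0$
gives $\langle\Sigma\rangle=V\,{\rm diag}(2,2,2,-3,-3)$ in the usual way. The
equations $F_{\rho_k}=0$ determine $\Delta_A,\Delta_B,P,S$ in terms of $X$. The
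$SU(2)$ $D$-terms make each pair of doublets orthogonal and of equal length, and
(\ref{dterm}) fixes $|X|$. We obtain a SUSY vacuum with
\beq
\rho_k=0~,\qquad X\sim S\sim P\sim\phi_{1,2}\sim\epsilon~,\qquad
\chi_{1,2}\sim\epsilon^3~.
\label{vac}
\eeq
The four constraints are triangular and nondegenerate, so every singlet in
(\ref{vac}) is massive or eaten. For estimates we take $\epsilon\simeq0.22$ and
$5V\sim\epsilon$. A gauge boson mass $M_V=5gV\simeq2\cdot10^{16}$~GeV then
corresponds to $\Lambda\simeq1.3\cdot10^{17}$~GeV.

An operator of total charge $(Q,z)$ can be dressed by
$\phi^{n_\phi}\chi^{n_\chi}X^iS^jP^k$ only if
\beq
r\equiv Q-n_\phi-3n_\chi=i+j+k\geq0~,\qquad j+3k\equiv z\pmod{21}~.
\label{rule}
\eeq
In addition, $n_\phi$ ($n_\chi$) must be odd if the operator contains an odd
number of $A$ ($B$) doublets. Since $0\le j+3k\le3r$, it follows that
\beq
\mbox{no dressing with } r\le5 \mbox{ exists for } z=-1,-2,-3,-4~.
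\label{gap}
\eeq
All the zeros below follow from (\ref{rule}) and (\ref{gap}). They are unaffected
by insertions of the neutral field $\Sigma$.

The doublet-triplet splitting is of the missing partner type \cite{mp}, in the
version with a $24$-plet and an anomalous ${\cal U}(1)$ \cite{BT}. The product
$H\bar H$ has charge $(0,3)$ and is forbidden. The allowed terms begin with
\beq
W_H=\bar H\Sigma^2\Psi+P\,\bar\Psi\Sigma^2H+X\,\bar\Psi\Psi~.
\eeq
The $50$ contains a triplet $T$ but no state with the quantum numbers of $h_u$.
Thus $h_u$ and $h_d$ are exactly massless. The triplets have the mass matrix
\beq
\begin{pmatrix}0&\epsilon^2\\ \epsilon^3&\epsilon\end{pmatrix}\Lambda~,
\label{mt}
\eeq
whose smaller eigenvalue is $M_T\sim\epsilon^4\Lambda\simeq3\cdot10^{14}$~GeV.
The other fragments of $\Psi,\bar\Psi$ have masses $\sim\epsilon\Lambda$.

\subsection{Quark and charged lepton masses}

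Table 2 lists all products $\ov FF$, $FF'H$ and $FF'\Psi$. A product of one $A$ and
one $B$ doublet needs the dressing $\phi\chi$, and hence $Q\ge4$. Within a sector,
a flavor contraction other than $\varepsilon_{ab}$ needs $\phi\phi$ or $\chi\chi$,
and hence $Q\ge2$ or $Q\ge6$ respectively. None of these values is reached.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
operator & $(Q,z)$ & dressing\\
\hline
$\ov{15}_A10_A,\ \ \ov{15}_B10_B$ & $(1,0)$ & $X$\\
$\ov{15}_AG_A,\ \ \ov{15}_B15_B$ & $(1,1)$ & $S$\\
$\ov{10}{}'_AG_A$ & $(0,0)$ & $1$\\
$\ov{10}{}'_A10_A$ & $(0,-1)$ & forbidden\\
$\ov F_AF_B,\ \ \ov F_BF_A$ & $Q\le3$ & forbidden\\
$\ov{10}\,10_A,\ \ \ov{10}\,G_A$ & $(2,0),\ (2,1)$ & $\phi X,\ \ \phi S$\\
$\ov{10}\,10_B,\ \ \ov{10}\,15_B$ & $(4,0),\ (4,1)$ & $\chi X,\ \ \chi S$\\
\hline
$10_AG_AH$ & $(0,0)$ & $1$\\
$10_B15_BH,\ \ 15_B15_BH$ & $(4,0),\ (4,1)$ & $X^4,\ \ X^3S$\\
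$G_AG_AH$ & $(0,1)$ & forbidden\\
$10_A10_AH,\ \ 10_B10_BH$ & $(0,-1),\ (4,-1)$ & forbidden\\
$F_AF_BH$ & $Q=2$ & forbidden\\
$FF'\Psi$ & $Q\le4,\ -4\le z\le-2$ & forbidden\\
\hline
\end{tabular}
\caption{Here $G_A$ stands for $15_A$ or $10'_A$. Any $X^2$ may be replaced by
$\Delta_A$, and any number of $\Sigma$'s may be inserted. At least one $\Sigma$ is
needed when a ten-plet is paired with a $15$-plet.}
\end{table}

The light states are found by setting the $F$-terms of the $\ov F$'s to zero. For
the $q$ fragments, $\ov{15}_A$, $\ov{10}{}'_A$ and $\ov{15}_B$ give
\beq
a\,q_A+b\,q_{15_A}+c\,q'_A=0~,\quad
d\,q_{15_A}+M_q\,q'_A=0~,\quad
a'q_B+b'q_{15_B}=0~.
\label{chain}
\eeq
By Table 2, the coefficients are flavor singlets to all orders. Their sizes are
$a,a',c\sim\epsilon^2$ and $b,b',d\sim\epsilon$. We denote by $M_{q,u,e}$ the
$\ov{10}{}'_A10'_A$ masses of the three fragments, and take them to be of order
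$V\sim\epsilon^2$ up to Clebsch factors. The solution of (\ref{chain}) is
\beq
q'_A=\frac{ad}{bM_q-cd}\,q_A~,\qquad
q_{15_A}=-\frac{aM_q}{bM_q-cd}\,q_A~,\qquad
q_{15_B}=-\frac{a'}{b'}\,q_B~,
\label{kappa}
\eeq
and the three ratios are of order $1$, $\epsilon$ and $\epsilon$.

The $15$-plets contain no $u^c$ or $e^c$, and $\ov{10}{}'_A10_A$ is forbidden. The
corresponding equations for these fragments are therefore
\beq
M_u\,u'^c_A=0~,\qquad M_e\,e'^c_A=0~.
\label{ue}
\eeq
Equations (\ref{kappa}) and (\ref{ue}) are condition (a). The sextets and weak
triplets acquire masses $\sim\epsilon$.

Four ten-plets' worth of states remain, and the flavor singlet $\ov{10}$ removes
one of them. After division by $\epsilon^2$, its $F$-terms give
\beq
\alpha_f\wedge f_A+\beta_f\wedge f_B=0~,\qquad f=q,\,u^c,\,e^c~,
\label{cut}
\eeq
where $\alpha_f\sim1$ and $\beta_f\sim\epsilon^2$ are flavor doublets. Through
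(\ref{kappa}), the coupling $\ov{10}\,10'_A\phi S$ contributes at leading order to
$\alpha_q$, but it does not contribute to $\alpha_u$. Consequently
\beq
\omega\equiv\alpha_q\wedge\alpha_u\sim1~.
\eeq
This misalignment is what gives the top quark its mass.

To distinguish the first family from the second, we add a $Z_3$ symmetry. It is
broken by a singlet $Y$ with $(Q,z)=(0,0)$, whose VEV is fixed by $W_0(\Sigma,Y)$
and is taken to be $\sim\epsilon$. The $Z_3$ charge is $+1$ for
$Y,10_B,15_B,\chi_1$, it is $-1$ for $\ov{15}_B,\chi_2,\bar5_1$, and it vanishes
for the other fields. This only inserts powers of $Y$ in allowed operators, so no
zero is affected. Let $f_k$ be the normalized component
$f_k\propto\chi_k\wedge f_B$. Then
\beq
\beta_f\wedge f_B\sim\epsilon^3f_1+\epsilon^2f_2~,\qquad
\beta_q\wedge\beta_u\sim\epsilon^6~.
\label{beta}
\eeq
The second estimate uses the fact that $\beta_q$ and $\beta_u$ differ only through
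insertions of $\Sigma$.

The up quark couplings that follow from Table 2 are
\beq
W_u=(\lambda_A\,q_A\wedge u^c_A+\lambda_B\,q_B\wedge u^c_B)\,h_u~.
\eeq
Here $\lambda_A\sim1$ comes from the renormalizable term $10_A10'_AH$. The term
$10_B15_BH\Sigma X^4Y$, together with (\ref{kappa}), gives
$\lambda_B\sim\epsilon^7$. Define the third family by $q_3=\alpha_u\wedge q_A$ and
$u^c_3=-\alpha_q\wedge u^c_A$. The identity
$$
\omega\,(q_A\wedge u^c_A)=(\alpha_q\wedge q_A)(\alpha_u\wedge u^c_A)
-(\alpha_u\wedge q_A)(\alpha_q\wedge u^c_A)
$$
and the constraints (\ref{cut}) bring $W_u$ to the exact block form
\beq
W_u=\Big[\frac{\lambda_A}{\omega}\,q_3u^c_3
+\frac{\lambda_A}{\omega}(\beta_q\wedge q_B)(\beta_u\wedge u^c_B)
+\lambda_B\,q_B\wedge u^c_B\Big]h_u~.
\label{up}
\eeq
The largest entry of the $2\times2$ block is of order $\epsilon^4$, and its
determinant is
\beq
\lambda_B\Big(\lambda_B+\frac{\lambda_A}{\omega}\,\beta_q\wedge\beta_u\Big)
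\sim\epsilon^{13}~.
\eeq
The up quark matrix thus has rank three. Canonical normalization does not change
the orders of magnitude, and we find
\beq
\lambda_t\sim1~,\qquad
\lambda_u:\lambda_c:\lambda_t\sim\epsilon^9:\epsilon^4:1~.
\eeq

The products $\bar5_j\bar H$ have the same $(Q,z)$ as $\ov{10}$, and hence the same
dressings. The down quark and charged lepton couplings are
\beq
(\gamma^d_j\wedge q_A+\zeta^d_j\wedge q_B)\,d^c_jh_d+
(\gamma^e_j\wedge e^c_A+\zeta^e_j\wedge e^c_B)\,l_jh_d~,
\label{de}
\eeq
with flavor doublets $\gamma_j\sim\phi X$ and $\zeta_j\sim\chi X$, up to powers of
$Y$. Using (\ref{cut}) and (\ref{beta}), both Yukawa matrices take the form
\beq
\epsilon^2\begin{pmatrix}
\epsilon^4&\epsilon^3&\epsilon^3\\
\epsilon^3&\epsilon^2&\epsilon^2\\
\epsilon&1&1\end{pmatrix},
\label{down}
\eeq
where the columns refer to $\bar5_j$. This corresponds to $\tan\beta\sim5$--$10$
and gives
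$$
\lambda_d:\lambda_s:\lambda_b\sim\lambda_e:\lambda_\mu:\lambda_\tau
\sim\epsilon^4:\epsilon^2:1~,
$$
\beq
V_{us}\sim\epsilon~,\qquad V_{cb}\sim\epsilon^2~,\qquad V_{ub}\sim\epsilon^3~.
\eeq
The poorest of these estimates is $\lambda_e/\lambda_\tau$, which is too large by a
factor of about eight.

The unwanted equality of down quark and charged lepton masses does not hold.
Since $10'_A$ contains a light $q$ but no light $e^c$, the doublets $\gamma^d_j$ and
$\gamma^e_j$ differ at leading order. With one insertion of $\Sigma$, all the
doublets in (\ref{de}) become independent, so the two Yukawa matrices can take
arbitrary values. The three up quark masses are set by $\lambda_A$, $\beta_f$ and
$\lambda_B$. The model therefore imposes no exact relation on the masses and
mixings, not even $\lambda_b=\lambda_\tau$.

For SUSY breaking we adopt the mechanism of \cite{ST,ano}. A term
$\frac12mX^2$, with $m$ a spurion of charge $Q=2$, induces $D\sim m^2$ and
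$F_\varphi/\varphi\sim m$ for the charged VEVs. After a rescaling of $m$ by a
factor of order one, the soft masses are
\beq
\tilde m_a^2=Q_am^2+{\cal O}(\epsilon^2m^2)~.
\label{soft}
\eeq
The $SU(2)$ $D$-terms enter only in the second term, because the two doublets
which break each $SU(2)$ have the same $Q$. The K\"ahler term
$X^\dagger PH\bar H$ generates $\mu\sim\epsilon^2m$ \cite{GM}, which is about a
TeV for $m\sim30$~TeV. The size of $\mu$ was left unexplained in \cite{ST}.

As in \cite{ST}, the third ten-plet and the higgs doublets are lighter than the
other scalars. Here, however, all the heavy sfermions have $Q=2$ and are
degenerate at leading order, a pattern advocated in \cite{u2}. Their
nonuniversality is of order $\epsilon^2$ and the $1$--$2$ rotations are of order
$\epsilon$. The mass insertions are therefore
\beq
\delta^{LL}_{12}\sim\delta^{RR}_{12}\sim\epsilon^3~.
\eeq
The charges of \cite{ST} give $\epsilon$ and $\epsilon^2$ instead. The product
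$\delta^{LL}_{12}\delta^{RR}_{12}$, which controls the largest contribution to
$K^0$--$\bar K^0$ mixing, is reduced by $\epsilon^3\sim10^{-2}$.

The heavy multiplets whose masses come from charged VEVs act as messengers, with
a total index of about $70$. They give gaugino masses
$M\sim70\,\alpha_Gm/4\pi\sim0.2\,m$. The QCD contribution to the stop
${\rm mass}^2$, including the two-loop term of \cite{AHM}, is
$$
\frac89\Big(\frac{\alpha_3^2}{\alpha_G^2}-1\Big)M^2
-\frac4\pi(\alpha_3-\alpha_G)\,m^2\simeq2.2\,M^2-0.045\,m^2~,
$$
for $\alpha_3(m)\simeq0.075$ and $\alpha_G\simeq0.04$. This is positive for
$M\gtrsim0.15\,m$, without additional light multiplets.

\subsection{Neutrino masses and mixings}

The products $\bar5_iN_jH$ and $N_iN_j$ have charges $(4,0)$ and $(4,10)$. They
appear as
\beq
W_\nu=X^4\,(Y\bar5_1+\bar5_2+\bar5_3)N_jH+\eta\,SP^3N_iN_j~,
\eeq
with an independent coefficient for each term. We treat the overall Majorana
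factor $\eta$ as an input, as the right handed neutrino masses are in \cite{ST}.
It can be naturally small because it measures the breaking of $B-L$. The seesaw
mechanism gives
\beq
\hat m_\nu\sim\frac{\epsilon^4\langle h_u\rangle^2}{\eta\Lambda}
\begin{pmatrix}\epsilon^2&\epsilon&\epsilon\\ \epsilon&1&1\\ \epsilon&1&1
\end{pmatrix}.
\eeq
The atmospheric scale $0.05$~eV requires $\eta\sim10^{-5}$, that is
$M_N\sim3\cdot10^9$~GeV.

This texture is well known \cite{AFMM}. It gives $\theta_{23}\sim1$ and
$\theta_{13}\sim\epsilon$. If the determinant of the lower $2\times2$ block is of
order $\epsilon$, it also gives a large $\theta_{12}$ and
$\Delta m^2_{21}/\Delta m^2_{31}\sim\epsilon^2$, as observed.

\subsection{Nucleon decay}

Condition (a) was established in (\ref{kappa}) and (\ref{ue}), and condition (b)
is the lower half of Table 2. It remains to check (c).

Every $F$ has $z=0$ or $1$, so $FFF\bar5$ has $-4\le z\le-1$. If $n$ of the three
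$F$'s belong to sector $B$, its charge is $Q=2n+2$. For $n\le1$ this gives
$r\le4$. For $n=2$ the remaining $A$ doublet requires a $\phi$, so
$r\le6-1=5$. For $n=3$ a $\chi$ is required, so $r\le8-3=5$. In each case
(\ref{gap}) forbids the operator. Together with Section 2, this proves our main
result.

{\em Take the most general superpotential allowed by the symmetries, with
generic coefficients. In the supersymmetric vacuum (\ref{vac}), the massless
states from Table 1 are those of the MSSM, and the three Yukawa matrices have
rank three. The coefficients of $h_uh_d$, $qqql$ and $u^cu^cd^ce^c$ in the
effective superpotential vanish for all family indices, to all orders in
$1/\Lambda$ and in perturbation theory.}

`Generic' means only that the relevant determinants, such as $bM_q-cd$, are
nonzero. The numerical choices made for the VEVs and masses play no role in this
statement. Nonperturbative effects, which are exponentially small at weak
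coupling, are not covered by it.

SUSY breaking lifts the zeros, through $F$-terms and through shifts of heavy
fields such as $\rho_k$. We estimate the relative size of these effects
conservatively as $m/M_{\rm min}\sim10^{-9}$, where
$M_{\rm min}\sim\epsilon^6\Lambda$ is the smallest mass in (\ref{wvac}). The triplet
(\ref{mt}) is about $70$ times lighter than the one assumed in $\tau_0$. Even with
no help from heavy sfermions, we obtain
\beq
\tau_p(d=5)\gtrsim10^{13}\,\tau_0~,
\label{tau5}
\eeq
to be compared with $10^3\tau_0$ in \cite{ST}. Operators with extra higgs doublets
are also negligible. For instance, those from $N$ exchange carry a factor
$m_\nu/\langle h_u\rangle\sim10^{-13}$.

The lifetime is therefore set by $d=6$ operators. Gauge boson exchange has strength
$g^2/M_V^2\sim1/(\epsilon\Lambda)^2$. The couplings of $\bar T$ to the quarks
involved are at most $\epsilon^4$ and $\epsilon^5$, so scalar triplet exchange gives
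$\epsilon^9/M_T^2\sim\epsilon/\Lambda^2$. K\"ahler operators at the cutoff give at
most $1/\Lambda^2$. Gauge boson exchange thus dominates. The first family lies in
$10_B$ up to admixtures of order $\epsilon$, so the standard estimate \cite{hisano}
applies:
\beq
\tau(p\to e^+\pi^0)\sim10^{36}~{\rm yr}\,
\Big(\frac{M_V}{2\cdot10^{16}~{\rm GeV}}\Big)^4
\Big(\frac{1/25}{\alpha_G}\Big)^2~.
\label{tau6}
\eeq
The present bound is $2.4\cdot10^{34}$~yr \cite{SK}.

Let us also check gauge coupling unification. In minimal $SU(5)$, the measured
combinations $3\alpha_2^{-1}-2\alpha_3^{-1}-\alpha_1^{-1}$ and
$5\alpha_1^{-1}-3\alpha_2^{-1}-2\alpha_3^{-1}$ depend on the heavy masses through
$\frac1{2\pi}\frac{12}5\ln M_T$ and $\frac{12}{2\pi}\ln(M_V^2M_\Sigma)$
respectively \cite{HMY}. A vector-like pair of mass $M_f$ and type $f=q$, $u^c$ or
$e^c$ adds to them $\frac1{2\pi}\ln M_f$ times
$$
\left(-\tfrac{24}5,\ 12\right),\qquad\left(\tfrac{18}5,\ -6\right),\qquad
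\left(\tfrac65,\ -6\right).
$$
Let $\Pi_f$ be the product of the heavy masses of type $f$, divided for $f=q$ by
the product of the four $15$-plet masses. Neglecting splittings of relative order
$\epsilon$, the one-loop conditions of minimal $SU(5)$ hold with the replacements
\beq
M_T\to M_T\,\frac{(\Pi_u^3\Pi_e)^{1/2}}{\Pi_q^2}~,\qquad
M_V^2M_\Sigma\to M_V^2M_\Sigma\,\frac{\Pi_q}{(\Pi_u\Pi_e)^{1/2}}~.
\eeq
The $\Pi_f$ are of the same order in $\epsilon$, and their two ratios are free
parameters, so both conditions can be met. For equal $\Pi_f$ and TeV scale
sparticles, the first condition reads
$3.5\cdot10^{14}~{\rm GeV}\le M_T\le3.6\cdot10^{15}$~GeV \cite{MP}. Such a light
triplet causes too fast proton decay in the minimal model. Here it is harmless,
and it is close to the value found from (\ref{mt}).

The price of the construction is a low cutoff. Above all thresholds the $SU(5)$
beta function coefficient is $69$. Including the three lighter pairs of
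ten-plets, one-loop running gives
\beq
\alpha_G^{-1}(\Lambda)\simeq25-\frac{69+9}{2\pi}\ln\frac1\epsilon\simeq6~.
\eeq
The theory thus becomes strongly coupled near $\Lambda\sim10^{17}$~GeV, as does the
model of \cite{Tav}. Corrections in $\Sigma/\Lambda$ to the gauge couplings can be
sizable, so unification is accommodated but $\alpha_s(M_Z)$ is not predicted.

\section{Conclusions}

We have shown that dimension five nucleon decay can be eliminated in four
dimensional SUSY $SU(5)$ without tuning. With a neutral adjoint and quark doublets
in $10$- and $15$-plets, abelian symmetries cannot remove the $qqT$ vertex. An
$SU(2)\times SU(2)$ flavor symmetry removes it for all three families. The
holomorphic zeros of the anomalous ${\cal U}(1)$ protect this result to all orders,
and they also forbid $u^ce^cT$, the cutoff suppressed operators and the $\mu$ term.

The same symmetries give the pattern of fermion masses and mixings and make the
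heavy sfermions nearly degenerate. For these features we have given estimates and
not a numerical fit. The model needs many fields and a cutoff near $10^{17}$~GeV,
and we have not derived it from string theory. Its characteristic prediction is
that $p\to e^+\pi^0$ is the leading mode, with a lifetime near $10^{36}$~yr.
Observation of $p\to K^+\bar\nu$ or $p\to K^0\mu^+$ as the dominant channel would
exclude it.

\begin{thebibliography}{99}

\bibitem{ST} Q. Shafi and Z. Tavartkiladze, {\em Flavor problem, proton decay and
neutrino oscillations in SUSY models with anomalous ${\cal U}(1)$}, preprint
BA-99-69 (1999).

\bibitem{ano} G. Dvali and A. Pomarol, Phys. Rev. Lett. 77 (1996) 3728;
P. Bin\'etruy and E. Dudas, Phys. Lett. B389 (1996) 503.

\bibitem{SK} Super-Kamiokande Collaboration, Phys. Rev. D90 (2014) 072005;
Phys. Rev. D102 (2020) 112011.

\bibitem{GN} T. Goto and T. Nihei, Phys. Rev. D59 (1999) 115009.

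\bibitem{MP} H. Murayama and A. Pierce, Phys. Rev. D65 (2002) 055009.

\bibitem{BB} K.S. Babu and S.M. Barr, hep-ph/9306242; hep-ph/0201130.

\bibitem{dvali} G. Dvali, hep-ph/9511237.

\bibitem{product} E. Witten, hep-ph/0201018; M. Dine, Y. Nir and Y. Shadmi,
hep-ph/0206268; L.J. Hall and Y. Nomura, Phys. Rev. D64 (2001) 055003.

\bibitem{FRV} M. Fallbacher, M. Ratz and P.K.S. Vaudrevange, arXiv:1109.4797.

\bibitem{tuned} N. Haba and T. Ota, hep-ph/0608244; P. Nath and R.M. Syed,
arXiv:0707.1332; I. Dor\v sner and S. Saad, arXiv:2404.09021.

\bibitem{recent} J. Ellis, J.L. Evans, S. Hor, N. Nagata and K.A. Olive,
arXiv:2603.22418; N. Haba, J. Ikemoto, Y. Shimizu and T. Yamada,
arXiv:2605.09000.

\bibitem{BTV} Z. Berezhiani, Z. Tavartkiladze and M. Vysotsky, hep-ph/9809301.
For antisymmetric couplings from flavor $U(2)$, see R. Barbieri, L.J. Hall,
S. Raby and A. Romanino, hep-ph/9610449.

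\bibitem{Tav} Z. Tavartkiladze, hep-ph/0610394.

\bibitem{ST6} Q. Shafi and Z. Tavartkiladze, hep-ph/9905202.

\bibitem{LNS} M. Leurer, Y. Nir and N. Seiberg, Nucl. Phys. B420 (1994) 468.

\bibitem{wein} S. Weinberg, Phys. Rev. Lett. 80 (1998) 3702.

\bibitem{IRU} L.E. Ib\'a\~nez, R. Rabad\'an and A.M. Uranga, Nucl. Phys. B542
(1999) 112.

\bibitem{maekawa} N. Maekawa, Prog. Theor. Phys. 106 (2001) 401.

\bibitem{mp} A. Masiero, D.V. Nanopoulos, K. Tamvakis and T. Yanagida, Phys.
Lett. B115 (1982) 380; B. Grinstein, Nucl. Phys. B206 (1982) 387.

\bibitem{BT} Z. Berezhiani and Z. Tavartkiladze, hep-ph/9611277.

\bibitem{GM} G.F. Giudice and A. Masiero, Phys. Lett. B206 (1988) 480.

\bibitem{u2} N. Maekawa, Phys. Lett. B561 (2003) 273. See also R. Barbieri,
G. Dvali and L.J. Hall, hep-ph/9512388; E. Dudas, G. von Gersdorff, S. Pokorski
and R. Ziegler, arXiv:1308.1090.

\bibitem{AHM} N. Arkani-Hamed and H. Murayama, Phys. Rev. D56 (1997) 6733.

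\bibitem{AFMM} G. Altarelli, F. Feruglio, I. Masina and L. Merlo,
arXiv:1207.0587.

\bibitem{hisano} J. Hisano, hep-ph/0004266.

\bibitem{HMY} J. Hisano, H. Murayama and T. Yanagida, Nucl. Phys. B402 (1993) 46.

\end{thebibliography}

\end{document}
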